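\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\it Proof.\/}~}{\hfill$\Box$\par\medskip}

\def\la{\leftarrow}
\def\ra{\rightarrow}
\def\imp{\Rightarrow}
\def\eqv{\Leftrightarrow}
\def\pr{{\rm pr}}
\def\Ax{{\rm Ax}}
\def\ev{{\rm even}}
\def\od{{\rm odd}}
\def\val{{\rm val}}
\def\red{{\rm red}}
\def\eps{\mathrel{\varepsilon}}
\newcommand{\cand}[1]{[\![#1]\!]}
\newcommand{\eval}[1]{\|#1\|}

\begin{document}

\title{Well-foundedness and Eta-long Normal Forms\\
in Arbitrary Pure Type Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put below each well-typed term its strict subterms and, unless it is a sort,
its normal types. Dowek, Huet and Werner showed that the resulting relation
is well-founded in the systems of the cube. We show that it is well-founded in
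every pure type system whose types have normal forms, functional or not, with
$\beta$- or $\beta\eta$-conversion. With the latter, every normal term then has
a unique $\eta$-long form. Without the hypothesis on types both conclusions
fail, for instance with $Type:Type$.
\end{abstract}

\section*{Introduction}

Consider a pure type system in which every type is convertible to a
$\beta$-normal term. We show that it has no infinite sequence of well-typed
terms in which each step goes
\begin{itemize}
\item from a term to one of its strict subterms, or
\item from a term other than a sort to one of its $\beta$-normal types.
\end{itemize}
In other words, the transitive relation $<$ generated by these steps is
well-founded. The system may have infinitely many sorts, it need not be
functional, its conversion may be $\beta$ or $\beta\eta$, and its terms need
not all normalize.

The reason to study this relation is the $\eta$-long form. Expanding a term
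$t$ into $\lambda x{:}A.\,t\,x$ brings in a term $A$, which has to be expanded
in its turn. This term comes from the type of $t$, and with dependent types it
may be the result of an arbitrary computation. Dowek, Huet and Werner
\cite{DHW} introduced the relation $<$ to justify this recursion and proved it
well-founded in the eight systems of the cube. Their definition takes the
normal form of the type of a term, and every type is the type of a variable.
So their statement presupposes our hypothesis, and our result says that it
is true in every pure type system where it makes sense.

One may still ask whether the hypothesis can be dropped, a type without normal
form simply giving no step. It cannot. With $Type:Type$, and already in the
Calculus of Constructions with polymorphic kinds, we build a normal term in a
normal context that starts an infinite decreasing sequence of normal terms
and has no $\eta$-long form. We do not classify the systems with
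non-normalizing types in which this truncated relation happens to be
well-founded.

Barthe, Hatcliff and S{\o}rensen \cite{BHS} extended the induction principle
of \cite{DHW} from the cube to a larger class of pure type systems. Expansion
was studied in the cube by Ghani \cite{Ghani} and Barthe \cite{Barthe99}, and
in functional normalizing systems by Barthe \cite{Barthe98} and Joachimski
\cite{Joachimski}. We know of no earlier result covering all the systems with
normalizing types.

The proof in \cite{DHW} translates marked terms into the Calculus of
Constructions. No such target is available in general, and we use
reducibility \cite{Girard} instead. The organization of this argument is due to
OpenAI's proof that weakly $\beta$-normalizing pure type systems are strongly
$\beta$-normalizing \cite{OpenAI}. We take from it the profiles and their signed
graph, the saturated context, the division of components into cases, the
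construction of values by well-founded recursion and alternating finite
stages, and the use of a paradox to exclude the remaining configuration. The
theorem of \cite{OpenAI} assumes that all terms normalize, is restricted to
$\beta$-conversion, and concerns reduction only. We use none of its results.
What we add is a reducibility argument for the termination of expansion, its
restriction to the part of the system on which types can depend, a short form
of the paradox, and the counterexample.

\section{Pure Type Systems}

\begin{definition}[Pure type system]
A system is given by a set $\cal S$ of sorts, sets
${\cal A}\subseteq{\cal S}^2$ and ${\cal R}\subseteq{\cal S}^3$, and a relation
$\simeq$, which is either $=_\beta$ or $=_{\beta\eta}$ on the terms
$$t~::=~s~|~x~|~t\,t~|~\lambda x{:}t.\,t~|~\Pi x{:}t.\,t$$
The empty context is well-formed, and so is $\Gamma,x{:}A$ if
$\Gamma\vdash A:s$ and $x$ is new. In a well-formed context we have $s:s'$ for
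$(s,s')\in\cal A$, and $x:A$ for each declaration $x{:}A$. The other rules are
$$\frac{\Gamma\vdash A:s_1\quad\Gamma,x{:}A\vdash B:s_2\quad
(s_1,s_2,s_3)\in{\cal R}}{\Gamma\vdash\Pi x{:}A.B:s_3}
\qquad
\frac{\Gamma\vdash\Pi x{:}A.B:s\quad\Gamma,x{:}A\vdash t:B}
{\Gamma\vdash\lambda x{:}A.t:\Pi x{:}A.B}$$
$$\frac{\Gamma\vdash t:\Pi x{:}A.B\quad\Gamma\vdash u:A}
{\Gamma\vdash t\,u:B[x\la u]}
\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash B:s\quad A\simeq B}{\Gamma\vdash t:B}$$
\end{definition}

A {\it type} is a term $A$ such that $\Gamma\vdash A:s$ for some sort $s$. A term
$x\,t_1\dots t_n$, with $n\geq0$, is {\it neutral}. {\it Normal} means
$\beta$-normal. The {\it erasure} of a term is obtained by deleting the domains
of its abstractions, and a term is {\it reduced} if its erasure is normal. A
{\it reduced form} of $t$, written $\red(t)$, is any reduced $\beta$-reduct of
$t$.

We take the next proposition from \cite{Bar92} for $\beta$-conversion and from
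\cite{Geuvers} for $\beta\eta$-conversion. It holds in every system. We shall
need neither strengthening nor subject $\eta$-reduction.

\begin{prop}\label{standard}
Typing is preserved by weakening, by well-typed substitution, by
$\beta$-reduction of the subject, and by replacing a declared type with a
convertible type. If $\Gamma\vdash t:T$, then $T$ is a type or a sort, and there
is $T'\simeq T$ such that $\Gamma\vdash t:T'$ follows from derivable premises by
the rule for the outermost constructor of $t$ (stripping). Two terms are
$\beta\eta$-convertible if and only if their erasures have a common
$\beta\eta$-reduct.
\end{prop}

\begin{prop}\label{shape}~
\begin{enumerate}
\item If two terms are convertible and each is a sort, a product or neutral, then
they are the same sort, or products with convertible components, or neutral
terms with the same head and pairwise convertible arguments.
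\item A term convertible to a reduced term has a reduced form.
\item A reduced well-typed term is a sort, a product, an abstraction or neutral.
An abstraction is not a type.
\item Two types of the same term are either convertible, or convertible to terms
$\Pi\vec x{:}\vec A.s$ and $\Pi\vec x{:}\vec A.s'$. Two convertible well-typed
neutral terms have convertible types.
\end{enumerate}
\end{prop}

\begin{proof}
Item 1 follows from the confluence of $\beta$, or from the last part of
Proposition~\ref{standard}. For item 2, an untyped term $\beta\eta$-convertible to
a $\beta$-normal one has a $\beta$-normal form \cite[15.1.5]{Bar84}, and the
$\beta$-reductions of an erasure lift to the term. Item 3 follows by stripping
and item 1. The first part of item 4 (see \cite{Jutting}) is an induction on the
term, by stripping and item 1. The second part is an induction on the number of
arguments.
\end{proof}

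A term is a {\it function} with {\it domain} $A$ if it has a type $\Pi x{:}A.B$.
By item 4, all its types are then convertible to products with domain $A$.

\begin{definition}[The relation $<$]
Consider the pairs $t_\Gamma$ where $t$ is a sort or is well-typed in $\Gamma$. A
subterm of $t_\Gamma$ carries the context $\Gamma$ extended with the binders
whose scope contains it. The relation $<$ is the transitive closure of the
following two cases:
\begin{itemize}
\item $u_\Delta<t_\Gamma$ if $u_\Delta$ is a strict subterm of $t_\Gamma$,
\item $T_\Gamma<t_\Gamma$ if $\Gamma\vdash t:T$, $T$ is normal and $t$ is not a
sort.
\end{itemize}
\end{definition}

Since $T$ is any $\beta$-normal type of $t$, this relation contains both
relations of \cite{DHW}, the one that uses $\beta\eta$-normal types and the one
that uses $\eta$-long types.

\section{Good Terms}

Up to Theorem~\ref{main} we assume that {\it every type has a reduced form}. By
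Proposition~\ref{shape} this holds if every type is convertible to a normal
term.

\subsection{Profiles}

\begin{definition}[Profile]
The profile $\pr(A)$ of a type $A$ is the set of the sorts $s$ such that
$\red(A):s$. We let $\Ax(s)=\{s'\mid(s,s')\in{\cal A}\}$ and
$I\star J=\{s_3\mid(s_1,s_2,s_3)\in{\cal R},\ s_1\in I,\ s_2\in J\}$.
\end{definition}

A {\it renaming} from $\Gamma$ to $\Delta$ is an injective substitution $\rho$ of
variables for variables such that $\Delta\vdash x\rho:A\rho$ for each $x{:}A$ in
$\Gamma$. Weakening and conversion of declarations are special cases.

\begin{prop}\label{profile}
We have $\pr(s)=\Ax(s)$ and $\pr(\Pi x{:}A.B)=\pr(A)\star\pr(B)$, and the profile
of a neutral type is a singleton. The profile does not depend on the reduced
form chosen, and is invariant under conversion and renaming. If $\theta$ is a
well-typed substitution then $\pr(A\theta)\supseteq\pr(A)$.
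\end{prop}

\begin{proof}
For reduced types, the first sentence follows from stripping and
Proposition~\ref{shape}. Invariance follows by induction on the reduced type.
Finally, if $\red(A):s$, then $\red(A)\theta$ and its reduced forms have type
$s$.
\end{proof}

\subsection{Definition and basic properties}

The good terms are those whose expansion terminates, when we also expand the
types of the neutral terms met on the way. The {\it partial types} of a
well-typed term $x\,t_1\dots t_n$ are the types $T_0,\dots,T_n$ of the terms
$x\,t_1\dots t_j$. They are unique up to conversion.

\begin{definition}[Good term]
Sorts are good and have measure $1$. A well-typed term $t$ with a reduced form is
good, with measure $\mu(t)$, in the following inductively defined cases.
\begin{itemize}
\item The term $\red(t)$ is a sort. Then $\mu(t)=1$.
\item $\red(t)=\Pi x{:}A.B$, and $A$ and $B$ are good. Then
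$\mu(t)=1+\mu(A)+\mu(B)$.
\item The term $t$ is a function with domain $A$, and $A$ and $t\,x$ are good, where
$x{:}A$ is a new declaration. Then $\mu(t)=2+\mu(A)+\mu(t\,x)$.
\item The term $t$ is not a function, $\red(t)=x\,t_1\dots t_n$, and the $t_i$ and
the partial types $T_j$ are good. Then $\mu(t)=1+\sum\mu(t_i)+\sum\mu(T_j)$.
\end{itemize}
\end{definition}

The next proposition shows in particular that the choices made in this
definition do not matter.

\begin{prop}[Invariance]\label{invariance}
Let $\rho$ be a renaming from $\Gamma$ to $\Delta$, $t$ be well-typed in $\Gamma$
and $t\rho\simeq u$. Suppose that $t$ and $u$ are types, or that
$\Gamma\vdash t:T$ and $\Delta\vdash u:T\rho$. Then $t$ is good in $\Gamma$ if and
only if $u$ is good in $\Delta$, and the measures agree.
\end{prop}

\begin{proof}
By induction on the derivation of goodness of either term. By
Proposition~\ref{shape}, both have reduced forms, and one is a function if and
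only if the other is. For functions, the domains are convertible types (after
renaming), and $t\,x$ and $u\,x$ satisfy the hypothesis. Otherwise, by items 1
and 3 of Proposition~\ref{shape}, the reduced forms have the same shape. Their
components, or their arguments and partial types, again satisfy the
hypothesis pairwise.
\end{proof}

\begin{prop}\label{good}~
\begin{enumerate}
\item If $t$ is good and $t:T$, then $T$ is good and $\mu(T)\leq\mu(t)$. The
inequality is strict unless $\red(t)$ is a sort.
\item A well-typed product or abstraction is good if and only if its two components
are. They then have smaller measures.
\item A well-typed neutral term is good if and only if its arguments and partial
types are. They then have smaller measures.
\end{enumerate}
\end{prop}

\begin{proof}
Item 1 is an induction on $\mu(t)$. In the case of a function,
$T\simeq\Pi x{:}A.B$ where $B$ is a type of $t\,x$. The other cases are immediate.
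Item 2 follows from $(\lambda x{:}A.t)\,x\simeq t$.

In item 3, the direct implication and the inequalities are proved by induction
on $\mu(t)$, since the arguments and partial types of a neutral function $t$ are
among those of $t\,y$. The converse is an induction on $\mu(T_n)$. If $t$ is not
a function it is the definition. If $\red(T_n)=\Pi y{:}A.B$, the induction
hypothesis shows that $y$ is good, as $\mu(A)<\mu(T_n)$, and then that $t\,y$ is
good, as $\mu(B)<\mu(T_n)$.
\end{proof}

\begin{prop}\label{enough}
A good term has a normal form. If all types are good, then every well-typed term
with a normal form is good, and $<$ is well-founded.
\end{prop}

\begin{proof}
The first assertion is an induction on $\mu(t)$, applying
Proposition~\ref{good} to $\red(t)$. If all types are good, the same proposition
shows by structural induction that normal well-typed terms are good.

We prove that a normal term $t$ is accessible for $<$ by induction on $\mu(t)$.
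Sorts are minimal. The components and the normal types of a product or an
abstraction have smaller measures. If $t=x\,t_1\dots t_n$, the $t_i$ and the
normal types of all the terms $x\,t_1\dots t_j$ have smaller measures. So these
terms are accessible, by induction on $j$. Finally, an arbitrary well-typed term
is accessible by induction on its structure.
\end{proof}

It remains to prove that every type is good. A derivation uses finitely many
sorts, axioms and rules. The system that they form inherits our assumption, and
a term that is good in it is good in the whole system. So we now assume that
{\it $\cal S$ is finite}.

We also fix an infinite context $\Theta$, with well-formed finite prefixes, in
which every type of $\Theta$ is declared infinitely often. A judgement in
$\Theta$ is a judgement in some prefix. To build $\Theta$, enumerate the terms,
each infinitely often, and declare a new variable whenever the current term is
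a type. Every context can be renamed into $\Theta$, so it is enough to prove that
the types of $\Theta$ are good.

\section{The Graph of Profiles}

\subsection{Definition}

\begin{definition}[Graph]
The vertices are the profiles of types. A triple is a list $(I,J,K)$ where $I,J$
are vertices and $K=I\star J$ is not empty. Then $K$ is a vertex, and the triple
gives a negative edge $I\ra K$ and a positive edge $J\ra K$. There is also a
positive edge $I\ra I'$ whenever $I\supseteq I'$.
\end{definition}

Paths may be empty and may repeat edges. A path is {\it even} or {\it odd}
according to its number of negative edges, and {\it positive} if it has none. We
write $I\leq K$ if there is a path from $I$ to $K$. A {\it component} is a
strongly connected component. For a component $H$, we write $I\leq H$ if $I$ has a
path to $H$, and $I<H$ if moreover $I\notin H$. A {\it sort of $H$} is a sort $s$
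with $\{s\}\in H$. We write $A:I$ if $A:s$ for all $s\in I$. For each vertex $I$ we
fix a reduced type $D_I$ of $\Theta$ with profile $I$.

\begin{definition}[Spine]
A spine of $T$ is a list $u_1,\dots,u_n$ such that $T_0=T$,
$\red(T_{i-1})=\Pi y{:}A_i.B_i$, $u_i:A_i$ and $T_i=B_i[y\la u_i]$. The $A_i$ are
its domains and $T_n$ is its result.
\end{definition}

We say that the result is a sort if it is convertible to one. By
Proposition~\ref{profile}, a spine of a type gives a positive path
\begin{equation}\label{path}
\pr(T_n)\ra\pr(B_n)\ra\pr(T_{n-1})\ra\dots\ra\pr(B_1)\ra\pr(T_0).
\end{equation}

\begin{definition}[Safe vertex]
A vertex $I$ is safe if, in every context, every term having a type whose profile
contains $I$ has a reduced form. A spine is complete if its result is a sort or
has a safe profile.
\end{definition}

\begin{prop}\label{safe}
The domains of a complete spine have safe profiles. If $K$ is safe and $I\leq K$,
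then $I$ is safe.
\end{prop}

\begin{proof}
Let $(I,J,K)$ be a triple, and suppose that a positive path leads to $J$ from a
vertex $J_0$ which is safe or of the form $\Ax(s)$. We show that $I$ is safe. Let
$D$ be $D_{J_0}$ or $s$ respectively, so that all the terms of type $D$ have
reduced forms. The path gives a type
$D'=D_{I_1}\ra\dots\ra D_{I_k}\ra D$ with $D':J$. Let $t:A$ with $A$ reduced and
$A:I$. For new variables $f:A\ra D'$ and $d_i:D_{I_i}$, the term
$f\,t\,d_1\dots d_k$ has type $D$. It has a reduced form, hence so has $t$.

With (\ref{path}) this gives the first assertion. For the second it is enough to
consider one edge, and inclusions are immediate. If $(I,J,K)$ is a triple and
$K$ is safe, then $J$ is safe, as one sees by forming $\lambda x{:}D_I.t$. Then
$I$ is safe by the first paragraph.
\end{proof}

\begin{definition}[Classical component, knot]
A component $H$ is classical if it contains an odd closed path and all three
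vertices of some triple. Otherwise it is simple.

Let $L$ be the set of the vertices reached by a positive path from a vertex
$\Ax(s)$, where $s$ is a sort of $H$. Let $G_H$ be the graph on $L$ that has all the
positive edges, and the negative edges of the triples $(I,J,K)$ with
$I,J\in L$. Let $Q$ be the set of the $I\in L$ for which there is a triple
$(I,J,K)$ with $J,K\in H$. A knot for $H$ is a component $C$ of $G_H$ such that
\begin{itemize}
\item[(K1)] $C$ contains a negative edge of $G_H$,
\item[(K2)] some vertex of $C$ has both an even and an odd path to $Q$ in $G_H$,
\item[(K3)] there are a sort $r$ with $\{r\}\in C$, a triple $(I,J,K)$ with
$J,K\in C$, and a positive path from $\Ax(r)$ to $I$.
\end{itemize}
\end{definition}

The typical knot is $\{\Box\}$, for the component $\{*\}$ of the system $U^-$. In
the rest of this section $H$ is safe and classical, and we show that it has no
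knot.

\subsection{The logic of a classical component}

Add constants $\bot_I:I$ and $\top_I:I$ for each vertex $I$. Formally they are new
sorts that occur in no rule and on the right of no axiom, so
Propositions~\ref{standard} and~\ref{shape} still hold. We use them only as
types. Replacing both by $D_I$ therefore turns the judgements built below into
judgements of the original system.

A {\it simple type} is a type built from these constants with $\ra$. It has a truth
value, the $\bot_I$ being false and the $\top_I$ true. Let $\Gamma_0$ declare a
variable of each true simple type; finitely many will be used. We write $d$ for the
variables of types $\top_I$. All contexts in this section extend $\Gamma_0$. A
context is {\it absurd} if some false simple type $F:I$ with $I\in H$ is inhabited
in it. The context $\Gamma$ {\it refutes} $A$ if $\Gamma,x{:}A$ is absurd.

\begin{prop}\label{consistent}
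The context $\Gamma_0$ is not absurd.
\end{prop}

\begin{proof}
Let $t:F$ be a witness. Since $H$ is safe, the image of $t$ in the original system
has a reduced form. The $D_I$ are reduced and are not abstractions, so the
erasures of $t$ and of its image have the same reductions. Thus $t$ has a reduced
form, of type $F$.

Now take a smallest reduced term having a false simple type in a context of true
simple types. It is not a sort or a product, by stripping. If it is an
abstraction, its domain is true and its body is a smaller example. If it is
neutral, one of its arguments has a false type and is a smaller example.
\end{proof}

Let $w$ be a path in $H$ from $I$ to $K$, and $A:I$. We define $w(A):K$ edge by edge.
An inclusion leaves the type unchanged. The positive edge of a triple
$(I',J',K')$ sends $B$ to $\top_{I'}\ra B$, and its negative edge sends $B$ to
$B\ra\bot_{J'}$.

\begin{prop}\label{parity}
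If $w$ is odd, $w(A)$ is inhabited exactly in the contexts that refute $A$. If $w$
is even, $w(A)$ and $A$ are refuted in the same contexts.
\end{prop}

\begin{proof}
An inhabitant $t$ of a false simple type $F$ can be moved along any edge. For the
positive edge of $(I',J',K')$ take $\lambda x{:}\top_{I'}.t$. For the negative edge
take $\lambda x{:}\top_{I'}.f\,t$, where $f$ is the variable of the true type
$F\ra\bot_{J'}$. As $H$ is strongly connected, it follows that, when $I',K'\in H$, a
context is absurd if and only if $\bot_{J'}$ is inhabited in it. So
$B\ra\bot_{J'}$ is inhabited if and only if $B$ is refuted.

We now use induction on $w$. A positive edge does not change inhabitation in any
context, so it does not change refutation. A negative edge after an even path is
handled by the first paragraph. Let $w$ be odd and $B=w(A)\ra\bot_{J'}$. If $A$ is
refuted then $w(A)$ is inhabited, so $B$ is refuted. Conversely,
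$\Gamma,x{:}A,y{:}w(A)$ is absurd, so $B$ is inhabited in $\Gamma,x{:}A$. Hence a
context that refutes $B$ refutes $A$.
\end{proof}

Between any two vertices of $H$ fix an even and an odd path. We write $\ev(A)$ and
$\od(A)$ for the corresponding types, the target vertex being the one required
where the type is used. Fix a vertex $I_0\in H$, and call {\it formulas} the terms
$\varphi:I_0$. Let
$$\neg\varphi=\od(\varphi),\qquad
\varphi\imp\psi=\ev(\ev(\varphi)\ra\od(\neg\psi)),\qquad
\forall x{:}D.\varphi=\ev(\Pi x{:}D.\od(\neg\varphi)).$$
The arrow is formed with a fixed triple contained in $H$. The quantifier is defined
when $D:I$ with $I\in Q$, by a triple given by the definition of $Q$. A context
{\it proves} $\varphi$ if it refutes $\neg\varphi$.

\begin{prop}\label{logic}
Provability obeys the rules of classical natural deduction for $\neg$, $\imp$ and
$\forall$, where a hypothesis is a declaration and a contradiction is an absurd
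context.
\end{prop}

\begin{proof}
By Proposition~\ref{parity}, an inhabited formula is proved, and a context that
proves and refutes a formula is absurd. This gives the rules for hypotheses and
negation. Proof by contradiction is the definition. The same proposition shows
that $\od(\neg\psi)$ is inhabited if and only if $\psi$ is proved, and that
$\ev(A)$ is proved if $A$ is inhabited.

If $\Gamma,x{:}D$ proves $\varphi$, then the product in $\forall x{:}D.\varphi$ is
inhabited, so this formula is proved. If $t:D$, the context
$\Gamma,k{:}\neg\varphi[x\la t]$ refutes the product, hence
$\forall x{:}D.\varphi$. This gives the elimination rule.

If $\Gamma,x{:}\varphi$ proves $\psi$, so does $\Gamma,x{:}\ev(\varphi)$. Then the
arrow in $\varphi\imp\psi$ is inhabited, and $\varphi\imp\psi$ is proved. Finally
let $\Gamma$ prove $\varphi$. If we add to $\Gamma,k{:}\neg\psi$ a variable of the
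arrow type, the context refutes $\ev(\varphi)$, hence $\varphi$, and is absurd. So
$\Gamma,k{:}\neg\psi$ refutes $\varphi\imp\psi$, which gives modus ponens.
\end{proof}

The other connectives and $\exists$ are defined classically. Now let $w$ be a path
of $G_H$ from $I$ to $K$, and $A:I$. For each $J\in L$ fix a type
$S_J=\top\ra\dots\ra\top\ra s$ with $S_J:J$ and $s$ a sort of $H$. We define
$w\langle A\rangle:K$ like $w(A)$, except that a negative edge sends $B$ to
$B\ra S_{J'}$.

\begin{prop}[Powers]\label{power}
If $w$ is odd, there are a formula $a\in b$, for $a:A$ and $b:w\langle A\rangle$, and
a term $\{x{:}A\mid\varphi\}:w\langle A\rangle$, for each formula $\varphi$, such
that
$$a\in\{x{:}A\mid\varphi\}~\eqv~\varphi[x\la a]$$
is provable. These constructions commute with substitution. We call
$w\langle A\rangle$ a power of $A$.
\end{prop}

\begin{proof}
For $t:S_J$ let $|t|$ be the formula $\ev(t\,d\dots d)$. Let
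$\lceil\varphi\rceil:S_J$ be $\ev(\varphi)$ under vacuous abstractions. By
Proposition~\ref{parity}, $|\lceil\varphi\rceil|\eqv\varphi$ is provable.

We use induction on the path. For even paths we construct instead a term
$\bar a:w\langle A\rangle$ and a formula $\varphi^\sharp(b)$ with
$\varphi^\sharp(\bar a)\eqv\varphi[x\la a]$. For the empty path this is trivial. A
positive edge only adds a vacuous abstraction and an application to $d$. For a
negative edge after an even path $w$, let $a\in b$ be $|b\,\bar a|$ and
$\{x{:}A\mid\varphi\}$ be
$\lambda y{:}w\langle A\rangle.\lceil\varphi^\sharp(y)\rceil$. For a negative edge
after an odd path $w$, let $\bar a$ be
$\lambda y{:}w\langle A\rangle.\lceil a\in y\rceil$ and $\varphi^\sharp(b)$ be
$|b\,\{x{:}A\mid\varphi\}|$.
\end{proof}

\subsection{The paradox}

\begin{prop}\label{paradox}
A safe classical component has no knot.
\end{prop}

\begin{proof}
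Let $C$ be a knot, with $r$ and $(I,J,K)$ as in (K3). We prove a contradiction in
$\Gamma_0$, against Proposition~\ref{consistent}. Like Girard's paradox
\cite{Girard}, the argument is a form of Burali-Forti's.

\medskip\noindent{\it The types.}
By (K1) and (K2), each vertex of $C$ is the origin of an odd path inside $C$ and of an
odd path to $Q$. By (K3) there is a type $R=\top\ra\dots\ra\top\ra r$ with $R:I$. Let
$\kappa:R$ be a variable. Choose in $C$ a path $w_0$ from $K$ to $\{r\}$, and a path
$w_1$ from $\{r\}$ such that $w_0w_1$ is odd. Let
$B_0=w_1\langle\kappa\,d\dots d\rangle$. Let $B_{i+1}$ be a power of $B_i$ along a
path in $C$, and $P_i$ a power of $B_i$ along a path to $Q$. We shall quantify only
over $P_0$, $P_1$ and $P_2$. Their elements are called {\it points}, {\it sets} and
{\it families}.

For some $m\in\{3,4\}$ there is an odd path in $C$ from the vertex of $B_m$ to $J$.
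Indeed, an even path from the vertex of $B_4$ can be prefixed with the odd path from
that of $B_3$. Let $F:J$ be the corresponding power of $B_m$, and
$U=\Pi\kappa{:}R.F$. Then $U:K$. Let $\kappa_0:R$ be $w_0\langle U\rangle$ under
vacuous abstractions. The type $B_0[\kappa\la\kappa_0]$ is $\beta$-convertible to
$(w_0w_1)\langle U\rangle$, which is a power of $U$.

\medskip\noindent{\it Comprehension.}
For $z:P_i$ let $z^\downarrow=\{b{:}B_i\mid b\in z\}:B_{i+1}$, and for $y:B_{i+1}$ let
$y^\uparrow=\{b{:}B_i\mid b\in y\}:P_i$. Then
$b\in z^{\downarrow\uparrow}\eqv b\in z$ for every term $b$. For $Z:P_{i+1}$ let
$z\eps Z$ be $z^\downarrow\in Z$, and let
$$[z\mid\varphi]=\{y{:}B_{i+1}\mid\varphi[z\la y^\uparrow]\}:P_{i+1}.$$
Thus $z\eps[z\mid\varphi]\eqv\varphi[z\la z^{\downarrow\uparrow}]$. Call $\varphi$
{\it regular} in $z$ if it is provably equivalent to a formula built, by connectives
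and quantifiers, from formulas without $z$ and formulas $b\in z$ with $z$ not in $b$.
For such a formula, $z\eps[z\mid\varphi]\eqv\varphi$.

Inclusion, extensional equality $\doteq$ and strict inclusion, of sets and of
families, are defined from $\eps$. For families let
$$Y\prec X\quad\mbox{be}\quad
\exists Z\,(Z\eps X\wedge\forall Z'\,(Z'\eps Y\imp Z'\eps X\wedge Z'\subsetneq Z)).$$
This relation implies $Y\subseteq X$, and is therefore transitive.

We code a family $X$ by a term $\hat X:B_m$, and define a formula $Z\eps b$ for
$b:B_m$. If $m=3$, they are $X^\downarrow$ and $Z^\downarrow\in b$. If $m=4$, they are
$\{y{:}B_3\mid y^\uparrow\subseteq X\}$ and
$\exists Y\,(Y^\downarrow\in b\wedge Z\eps Y)$. In both cases
$Z\eps\hat X\eqv Z\eps X$. Define $Y\prec b$ by the formula displayed above. Then
$Y\prec\hat X\eqv Y\prec X$.

For $z:P_0[\kappa\la\kappa_0]$ and $Y:P_2$, with $\kappa$ still a variable, let
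$$z(Y)\quad\mbox{be}\quad\{u{:}U\mid\hat Y\in u\,\kappa\}\in z.$$
This formula is regular in $z$. From now on $\kappa$ is replaced by $\kappa_0$, except
where it is explicitly bound.

\medskip\noindent{\it An order on points.}
Let $x\sqsubset y$ be $\forall X\,(y(X)\imp\exists Y\,(Y\prec X\wedge x(Y)))$, and let
$x\equiv y$ be $\forall X\,(x(X)\eqv y(X))$. The relation $\sqsubset$ is transitive and
compatible with $\equiv$. A property of points is {\it inductive} if it holds of $x$
whenever it holds of all $y\sqsubset x$. Say that $z$ is {\it accessible} if every
inductive set contains all $y\sqsubset z$. This formula is regular in $z$ and is
inductive. By comprehension, every regular inductive property holds of all accessible
points. In particular $z\not\sqsubset z$ when $z$ is accessible. Define, by regular
formulas,
$$Z_y=[x\mid x\sqsubset y\vee x\equiv y],\qquad
X_z=[Z\mid\exists y\,(y\mbox{ accessible}\wedge y\sqsubset z\wedge Z\doteq Z_y)].$$

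(a) {\it If $y$ is accessible and $y\sqsubset z$, then $X_y\prec X_z$.} Take $Z_y$ as
witness. A member of $X_y$ is $\doteq Z_x$ for some accessible $x\sqsubset y$. By
transitivity it is in $X_z$ and is included in $Z_y$. It does not contain $y$, since
$y\not\sqsubset y$.

(b) {\it If $Y\subseteq X_z$ and $x(Y)$, then $x$ is accessible.} Quantified over $Y$
and $x$, this is a regular property of $z$. We prove it for $z$ assuming it for the
accessible $y\sqsubset z$. It then holds of accessible points by induction, and so of
all points. Let $x'\sqsubset x$. There is $Y'\prec Y$ with $x'(Y')$. The witness of
$Y'\prec Y$ is $\doteq Z_y$ for some accessible $y\sqsubset z$. Each member of $Y'$ is
$\doteq Z_{y'}$ with $y'$ accessible and $Z_{y'}\subsetneq Z_y$. Then $y'\eps Z_y$ and
$y'\not\equiv y$, so $y'\sqsubset y$. Hence $Y'\subseteq X_y$, and $x'$ is accessible.
Therefore so is $x$.

\medskip\noindent{\it The contradiction.}
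Let $\Phi(z)$ say that $z$ is accessible and $z(X_z)$. Define $g:U$ and a point
$\omega$ by
$$g=\lambda\kappa{:}R.\,\{b{:}B_m\mid\forall z{:}P_0[\kappa\la\kappa_0].\,
(\Phi(z)\imp\exists Y{:}P_2.\,(Y\prec b\wedge z(Y)))\},\qquad
\omega=\{b\mid g\in b\},$$
where $B_m$, $P_2$, $Y\prec b$ and $z(Y)$ are taken at the bound variable $\kappa$. By
Proposition~\ref{power},
$$\omega(X)~\eqv~\hat X\in g\,\kappa_0~\eqv~
\forall z\,(\Phi(z)\imp\exists Y\,(Y\prec X\wedge z(Y))).$$
So $\Phi(z)$ implies $z\sqsubset\omega$, and then $X_z\prec X_\omega$ by (a). Taking
$Y=X_z$, we get $\omega(X_\omega)$. By (b), $\omega$ is accessible. Hence
$\Phi(\omega)$ and $\omega\sqsubset\omega$, a contradiction.
\end{proof}

\section{Interpretations}

\subsection{Definition}

We return to the original system and fix a component $H$. Terms of $\Theta$ are now
taken up to conversion. By Propositions~\ref{profile} and~\ref{invariance}, the
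profile of a type and the goodness of a term of a given type remain well defined. Let
$G(T)$ be the set of the good terms of type $T$. A {\it candidate} of type $T$ is a
subset of $G(T)$ that contains all the good neutral terms of type $T$.

Suppose that each type $T$ of $\Theta$ is given a nonempty set $V(T)$ of {\it values}.
An {\it environment} $e$ for $\Gamma$ consists of a well-typed substitution from
$\Gamma$ to $\Theta$, written $t\mapsto te$, and a value $e(x)\in V(Ae)$ for each
$x{:}A$ in $\Gamma$. We write $e[x\mapsto u,v]$ for its extension by a term $u$ and a
value $v$.

\begin{definition}[Interpretation]
An interpretation of $H$ consists of such sets $V(T)$ and of a candidate $\cand T_e$ of
type $Te$, for each reduced type $T$ with $\pr(T)\leq H$ and each environment $e$ for
its context, subject to the following conditions.
\begin{itemize}
\item[(I1)] $\cand T_e=G(Te)$ if $T$ is a sort or $\pr(Te)\notin H$.
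\item[(I2)] $\cand T_e$ is unchanged by extending the context and the environment, and
by converting $T$ or the declarations.
\item[(I3)] If $T=\Pi x{:}A.B$ and $\pr(Te)\in H$, then $\cand T_e$ is the set of the
$t\in G(Te)$ such that $t\,u\in\cand B_{e'}$ whenever $u\in\cand A_e$, $v\in V(Ae)$,
$e'=e[x\mapsto u,v]$ and $Be'$ is good.
\item[(I4)] In the same situation, for every reduced $u$ of type $A$ in the context of
$T$, there is a value $v$ such that
$\cand B_{e[x\mapsto ue,v]}\subseteq\cand{\red(B[x\la u])}_e$.
\end{itemize}
\end{definition}

The set described in (I3) is always a candidate. Indeed, if $t$ is good and neutral,
and $u$ and $Be'$ are good, then $t\,u$ is good and neutral by Proposition~\ref{good}.
This is the purpose of the condition on $Be'$.

\subsection{Simple components}

\begin{prop}\label{simple}
A simple component has an interpretation.
\end{prop}

\begin{proof}
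Let the values be the sets of sorts. Let $T$ be neutral, with head $x$ and sort $s$, and
$\pr(Te)\in H$. We take for $\cand T_e$ the largest candidate if $s\in e(x)$, and the
smallest otherwise. With (I1) and (I3) this defines $\cand T_e$ by induction on $T$,
and the same induction gives (I2).

For (I4), call {\it nodes} of $B$ the types reached from $B$ by descending through
products, and {\it leaves} the neutral nodes. A node is positive or negative according
to the parity of the number of domains entered. If a leaf has its profile in $H$, so
have all the nodes above it. Two such leaves with the same sort have the same sign.
Indeed, if $H$ has no odd closed path, two paths of $H$ with the same ends have the
same parity, and if $H$ contains no triple, there is at most one such leaf.

Let $v$ be the set of the sorts of the negative leaves with profile in $H$. For a node
$B'$, and any extension $e'$ of $e$ to the variables bound above it, we claim that
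$\cand{B'}_{e'[x\mapsto ue,v]}\subseteq\cand{\red(B'[x\la u])}_{e'}$ if $B'$ is
positive, and that the reverse inclusion holds if $B'$ is negative. These two
candidates have the same type. They are equal if its profile is not in $H$, if $B'$ is
a sort, or if $B'$ is a leaf whose head is not $x$. For the remaining leaves, the first
candidate is the smallest or the largest one, as required. For products we use the
induction hypothesis, since the set in (I3) decreases with the candidate of the domain
and increases with those of the codomain. The case $B'=B$ is (I4).
\end{proof}

\subsection{Values}

In the rest of this section $H$ has no knot. A spine is {\it proper} if its result is a
sort of $H$. For types of $\Theta$, we write $A\lhd T$ if $A$ is a domain of a proper
spine of $T$. The path (\ref{path}) of a proper spine lies in $L$. Hence, if $A\lhd T$
and $A$ also has a proper spine, $G_H$ has a path from $\pr(A)$ to $\pr(T)$ with exactly
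one negative edge.

Let $W_0$ be the set of the types $A$ of $\Theta$ for which there is a type
$\Pi x{:}A.B$ such that $\pr(B)$ and $\pr(\Pi x{:}A.B)$ are in $H$. A type $T$ is
{\it even} (resp.\ {\it odd}) if there is a chain $T\lhd\dots\lhd A$, with $A\in W_0$, of
even (resp.\ odd) length. Let $W$ be the set of the even or odd types. A type of $W$ is
{\it mixed} if it is both, and {\it pure} otherwise. If $A\lhd T$ and $T$ has one parity,
then $A$ has the other. In particular $A$ is mixed when $T$ is.

\begin{prop}\label{mixed}
The relation $\lhd$ is well-founded on mixed types.
\end{prop}

\begin{proof}
Take an infinite decreasing sequence of mixed types. They all have proper spines, and
from some point on their profiles lie in one component $C$ of $G_H$. The paths just
described show that $C$ satisfies (K1) and, as the types are mixed, (K2). So (K3)
fails.

Define $h(T)=1+h(A)+h(B)$ if $\red(T)=\Pi y{:}A.B$ with $\pr(T)\in C$ and $\pr(B)\in L$,
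and $h(T)=0$ otherwise. Let $u:A$, and suppose that $\pr(B)$ and $\pr(\Pi y{:}A.B)$ are
in $C$. We write $M^*$ for $M[y\la u]$. We show that $h(M^*)\leq h(M)$ for every reduced
type $M$ with $\pr(M)\in C$, in any context extending $\Theta,y{:}A$, by induction on
$M$.
\begin{itemize}
\item The type $M$ cannot be neutral with head $y$. If it were, with sort $r$, we would
have $\{r\}\in C$, and (\ref{path}) would give a positive path from $\Ax(r)$ to
$\pr(A)$. This is (K3).
\item If $M$ is a sort or another neutral type, $h(M^*)=0$.
\item Let $M=\Pi z{:}M_1.M_2$ and $h(M^*)\neq0$. Then $\pr(M_2^*)\in L$, so
$\pr(M_2)\in L$ and $h(M)=1+h(M_1)+h(M_2)$. If $h(M_i^*)\neq0$, then
$\pr(M_i^*)\ra\pr(M_i)\ra\pr(M)$ is a path of $G_H$ with both ends in $C$. So
$\pr(M_i)\in C$, and $h(M_i^*)\leq h(M_i)$ by induction.
\end{itemize}

Now let $A_i$ be a domain of a proper spine of $T$, with $\pr(A_i)$ and $\pr(T)$ in $C$.
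The part of (\ref{path}) from $\pr(T_{i-1})$ to $\pr(T_0)$ lies in $C$, and so
$h(A_i)<h(T_{i-1})\leq\dots\leq h(T_0)$. Thus $h$ eventually decreases strictly along
our sequence, which is impossible.
\end{proof}

Let $\Lambda$ be the set of all terms up to conversion, and $\cal P$ its power set. A
{\it test} of $T$ is a list $(u_1,v_1)\dots(u_n,v_n)$, where $u_1,\dots,u_n$ is a spine of
$T$ whose result is a sort, and each $v_i$ is a value of the domain $A_i$. It is proper if
the spine is. A value of $T$ will be a function from the proper tests of $T$ to
$\cal P$. The sets $V(T)$ are built in three steps.

\begin{itemize}
\item If $T\notin W$, then $V(T)$ has one element $0$, which maps every test to
$\emptyset$.
\item If $T$ is mixed, $V(T)$ is the set of all functions from the proper tests of $T$ to
$\cal P$. This recursion is justified by Proposition~\ref{mixed}.
\item For pure odd $T$ let $O^0_T=\emptyset$. For pure even $T$, let $E^n_T$ be the set of
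all functions to $\cal P$ from the proper tests of $T$ whose values at pure odd domains
are taken in $O^n$. For pure odd $T$, let $O^{n+1}_T$ be the set of all functions to
$\cal P$ from the proper tests of $T$ whose values at pure even domains are taken in
$E^n$. All the other domains here are mixed.

Injections $O^n\ra O^{n+1}$ give surjections $E^{n+1}\ra E^n$ by restriction, hence
injections $O^{n+1}\ra O^{n+2}$ by composition. We start from the empty injections and
regard them all as inclusions. For pure odd $T$ let $V(T)=\bigcup_nO^n_T$. For pure even
$T$ let $V(T)$ be the set of all functions from the proper tests of $T$ to $\cal P$.
\end{itemize}

For pure even values, write $v\sim_nv'$ if they have the same restriction in $E^n$. An
element of $O^{n+1}_T$ acts on a proper test by first restricting its pure even values to
$E^n$. This action is compatible with the inclusions. Since restriction is onto, it
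identifies $O^{n+1}_T$ with {\it the set of all functions on the proper tests of $T$ that
respect $\sim_n$}. All the $V(T)$ are nonempty.

\subsection{Evaluation}

\begin{definition}[Evaluation]
Let $\Gamma\vdash t:T$, $e$ be an environment for $\Gamma$ and $\pi$ a test of $Te$. The
set $\eval t_e(\pi)\in\cal P$ is partially defined by induction on $t$.
\begin{itemize}
\item $\eval s_e()=\Lambda$.
\item $\eval x_e(\pi)=e(x)(\pi)$, provided $\pi$ is proper.
\item $\eval{\lambda x{:}A.t}_e((u,v)\pi)=\eval t_{e[x\mapsto u,v]}(\pi)$, provided
$Ae\in W$.
\item $\eval{t\,u}_e(\pi)=\eval t_e((ue,\val^A_e(u))\pi)$, where $A$ is the domain of $t$.
\item $\eval{\Pi x{:}A.B}_e()$ is the set described in (I3), provided $\cand A_e$ and all
the $\cand B_{e[x\mapsto u,v]}$ are defined.
\end{itemize}
Here $\val^A_e(u)=0$ if $Ae\notin W$. Otherwise it is the function $\eval u_e$ on the
proper tests of $Ae$, provided this function is total and belongs to $V(Ae)$. For a type
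$A$, we let $\cand A_e=G(Ae)$ if $\pr(Ae)\notin H$. Otherwise $\cand A_e$ is the smallest
candidate containing $\eval A_e()\cap G(Ae)$.
\end{definition}

By stripping, each call on the right is made on a test of a type of the subterm
concerned. Evaluation is unchanged by extending the context and the environment, and by
converting declarations.

\begin{prop}\label{sound}~
\begin{enumerate}
\item Let $t$ be well-typed in $\Gamma,x{:}A,\Delta$, let $\Gamma\vdash u:A$, and let $e$ be
an environment for $\Gamma,\Delta[x\la u]$. Suppose that $Ae\in W$ and that
$v=\val^A_e(u)$ is defined. If $\eval t_{e[x\mapsto ue,v]}(\pi)$ is defined, then
$\eval{t[x\la u]}_e(\pi)$ is defined and equal to it.
\item If $\eval t_e(\pi)$ is defined and $t$ $\beta$-reduces to $t'$, then
$\eval{t'}_e(\pi)$ is defined and equal to it.
\item Convertible reduced terms of the same type have the same evaluation wherever both are
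defined.
\end{enumerate}
\end{prop}

\begin{proof}
Item 1 is an induction on $t$. For $t=x$ the test is proper, and
$v(\pi)=\eval u_e(\pi)$. In the other cases the two sides use the same clause, with the
same terms and types of $\Theta$.

For item 2, if the evaluation of $(\lambda x{:}A.t)\,u$ is defined, then $Ae\in W$ and
$\val^A_e(u)$ is defined, so item 1 applies. A step inside a subterm is handled by
induction.

Item 3 is an induction on the sum of the sizes, an abstraction node counting for three.
Terms of the same shape are compared componentwise; convertible reduced types have a
common sort by Proposition~\ref{profile}. There remains the case of $\lambda x{:}A.t$ and a
neutral term $t'$, on a test $(u,v)\pi$. Let $e'=e[x\mapsto u,v]$. We have $Ae\in W$ and
$\val^A_{e'}(x)=v$, so $\eval{t'}_e((u,v)\pi)=\eval{t'\,x}_{e'}(\pi)$. We apply the
induction hypothesis to $t$ and $t'\,x$.
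\end{proof}

\begin{prop}\label{total}
Let $t$ be reduced and well-typed, and let $c$ be its height. Suppose that either
\begin{itemize}
\item[(i)] $\pi$ is a proper test, with all its domains in $W$, of $Te$ for a type $T$ of
$t$, or
\item[(ii)] $t$ is a type, $\pr(t)\leq H$, $\pr(te)\in H$ and $\pi$ is empty.
\end{itemize}
Then $\eval t_e(\pi)$ is defined. Moreover, if the pure odd values of $e$ and $\pi$ lie in
$O^n$, it is unchanged when their pure even values are replaced by
$\sim_{n+c}$-equivalent ones.
\end{prop}

\begin{proof}
By induction on $t$, a variable having height $1$. Some $n$ always qualifies, since $e$
and $\pi$ are finite. Sorts are immediate. For an abstraction we are in case (i), and the
first entry of $\pi$ moves to $e$.

Let $t=\Pi x{:}A.B$. In case (i), $t$ has a sort of $H$ as a type, so $\pr(t)\leq H$ in
both cases. Hence $\pr(A),\pr(B)\leq H$. Either $\cand A_e=G(Ae)$ or case (ii) applies to
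$A$, and likewise for $B$ and $e'=e[x\mapsto u,v]$. If $\pr(Be')\in H$, the path
$\pr(Be')\ra\pr(Be)\ra\pr(te)\ra\pr(t)$ lies in $H$. Then $Ae\in W_0$ is even, so $v$ is not
pure odd and the induction hypothesis applies with the same $n$.

Let $t=x\,t_1\dots t_k$. The test $\pi$ is proper in case (ii) as well, since the singleton
$\pr(t)$ lies on a path from $\pr(te)$ to $H$. Let $A_i$ be the domain of
$x\,t_1\dots t_{i-1}$ and $v_i=\val^{A_i}_e(t_i)$. If $A_ie\notin W$ then $v_i=0$. Otherwise
case (i) applies to $t_i$ and every proper test of $A_ie$, and there are two
possibilities.
\begin{itemize}
\item If $A_ie$ is mixed or pure odd, these tests have no pure odd value. So $\eval{t_i}_e$
respects $\sim_{n+c-1}$ and is unchanged by the replacement. Thus $v_i$ is defined, and
lies in $O^{n+c}$ in the pure odd case.
\item If $A_ie$ is pure even, $v_i$ is defined. The replacement does not change it on the
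tests whose pure odd values are in $O^n$, so it turns $v_i$ into a $\sim_n$-equivalent
value.
\end{itemize}
Therefore $\eval t_e(\pi)=e(x)(\pi')$ is defined, where $\pi'$ is the proper test
$(t_1e,v_1)\dots(t_ke,v_k)\pi$. Let $X$ be the declared type of $x$. If $Xe\notin W$, the
result is $\emptyset$. If $Xe$ is mixed or pure even, $\pi'$ has no pure even value. It is
then unchanged and its pure odd values are in $O^{n+c}$, so the result is unchanged. If $Xe$
is pure odd, $e(x)$ is unchanged and respects $\sim_n$, while $\pi'$ changes only within
$\sim_n$.
\end{proof}

\begin{prop}\label{interpretation}
Every safe component has an interpretation.
\end{prop}

\begin{proof}
By Propositions~\ref{simple} and~\ref{paradox} we may suppose that $H$ has no knot, and use
the construction above. The candidates are defined by Proposition~\ref{total}. Conditions
(I1) and (I3) hold by construction, and (I2) by item 3 of Proposition~\ref{sound}. In (I4),
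if $\pr(B[x\la u]e)\notin H$, any value will do. Otherwise $Ae\in W_0$, as in the previous
proof. So $V(Ae)$ contains all the functions on proper tests, and $v=\val^A_e(u)$ is defined
by Proposition~\ref{total}. Items 1 and 2 of Proposition~\ref{sound} show that the two
candidates are equal.
\end{proof}

\section{Well-foundedness of the relation $<$}

\begin{prop}[Substitution]\label{substitution}
Let $A$ be a type of $\Theta$ with a safe profile. If $t$ is good in $\Theta,x{:}A$ and
$u\in G(A)$, then $t[x\la u]$ is good. Consequently, a good function with domain $A$,
applied to a good term, gives a good term.
\end{prop}

\begin{proof}
The consequence follows because $f\,x$ is good when the function $f$ is. We use induction
on the component $H$ of $\pr(A)$. By Proposition~\ref{safe}, both assertions may be assumed
for all profiles $I<H$. Take an interpretation of $H$. Call an environment $e$ for $\Gamma$
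{\it admissible} if, for each $y{:}B$ in $\Gamma$, either $ye$ is a variable, or
$\pr(B)\leq H$ and $ye\in\cand{\red(B)}_e$. We prove the following claim by induction on
$\mu(t)$.

\medskip
{\it If $t$ is reduced and good in $\Gamma$, and $e$ is admissible, then $te$ is good.
Moreover $te\in\cand T_e$ for every reduced type $T$ such that $t:T$ and $\pr(T)\leq H$.}

\begin{itemize}
\item If $t$ is a sort, we use (I1).

\item Let $t$ be $\Pi y{:}B.t'$ or $\lambda y{:}B.t'$. The type $Be$ is good, by the induction
hypothesis for $\red(B)$. Extend $e$ by sending $y$ to an unused variable of $\Theta$ of type
$Be$, with any value. This environment is admissible, so the image of $t'$ is good. By
Propositions~\ref{invariance} and~\ref{good}, $te$ is good.

By (I1), there remains only the case where $t$ is an abstraction, $T=\Pi y{:}B'.T'$ and
$\pr(Te)\in H$. If $u\in\cand{B'}_e$, every $e'=e[y\mapsto u,v]$ is admissible for
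$\Gamma,y{:}B'$. Hence $(te)\,u\simeq t'e'\in\cand{T'}_{e'}$, and (I3) applies.

\item Let $t=y\,t_1\dots t_n$, with reduced partial types $T_0,\dots,T_n$. By
Proposition~\ref{good} and the induction hypothesis, all the $t_je$ and $T_je$ are good. If
$ye$ is a variable, then $te$ is good and neutral, so it lies in every candidate.

Otherwise $ye\in\cand{T_0}_e$, and $\pr(T_j)\leq H$ for all $j$ by (\ref{path}). We show that
$f_j=(y\,t_1\dots t_j)e$ is in $\cand{T_j}_e$, by induction on $j$. Write
$T_{j-1}=\Pi z{:}A_j.B_j$. If $\pr(T_{j-1}e)\in H$, then $t_je\in\cand{A_j}_e$ by the main
induction hypothesis, and $T_je$ is good. So (I3), (I4) and (I2) give
$f_j\in\cand{T_j}_e$. If not, $\pr(T_{j-1}e)<H$, and therefore $\pr(A_je)<H$ and
$\pr(T_je)<H$. Then $f_j$ is good by the induction on components, and (I1) applies. Finally
$T\simeq T_n$, and we use (I2).
\end{itemize}

Now let $A$, $t$ and $u$ be as in the statement. We may take them reduced, over a finite
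prefix $\Gamma$ of $\Theta$. Let $e$ be the identity on $\Gamma$, with arbitrary values. The
claim gives $u\in\cand A_e$. So $e[x\mapsto u,v]$ is admissible for any $v$, and by the claim
again $t[x\la u]$ is good.
\end{proof}

A term whose type has an unsafe profile may have no reduced form, so we cannot prove that
all terms are good. A weaker property is enough to reach the types.

\begin{prop}\label{types}
Every type is good.
\end{prop}

\begin{proof}
Call a term $t$ of type $T$ in $\Theta$ {\it usable} at $T$ if $t\,u_1\dots u_n$ is good for
every complete spine $u_1,\dots,u_n$ of $T$ made of good terms. Good terms are usable, by
Propositions~\ref{safe} and~\ref{substitution}. In particular a variable with a good type is
usable. Conversely, if $T$ is a sort or has a safe profile, the empty spine is complete, so
usable terms are good.

Let $\Gamma\vdash t:T$, and let $\theta$ be a well-typed substitution into $\Theta$ that sends
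each $x{:}A$ of $\Gamma$ to a term usable at $A\theta$. We show that $t\theta$ is usable at
$T\theta$, by induction on the derivation. Axioms, variables and conversions are immediate.
\begin{itemize}
\item For $\Pi x{:}A.B$, the type $A\theta$ is good by induction. So an unused variable $z$ of
this type is usable. Extending $\theta$ by $x\mapsto z$, we find that the image of $B$ is good,
hence so is the product.

\item For $\lambda x{:}A.t'$ of type $\Pi x{:}A.B$, take a complete spine of good terms. If it
is not empty, its first term $u_1$ is usable, and we apply the induction hypothesis to $t'$,
extending $\theta$ by $x\mapsto u_1$. If it is empty, $(\Pi x{:}A.B)\theta$ has a safe profile,
hence so has $B\theta$. The induction hypothesis for the first premise shows that $A\theta$ is
good. Extending $\theta$ by $x\mapsto z$ as above, we find that the image of $t'$ is usable,
hence good. So the abstraction is good.

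\item For $f\,u$, with $f:\Pi x{:}A.B$ and $u:A$, take a complete spine $u_1,\dots,u_n$ of
$B[x\la u]\theta$ made of good terms. Then $u\theta,u_1,\dots,u_n$ is a complete spine of
$(\Pi x{:}A.B)\theta$. By Proposition~\ref{safe}, $A\theta$ has a safe profile, so the usable
term $u\theta$ is good. As $f\theta$ is usable, $(f\,u)\theta\,u_1\dots u_n$ is good.
\end{itemize}

Apply this to the identity on the prefixes of $\Theta$. By induction on the length of the
prefix, its variables are usable and its types are good.
\end{proof}

With Proposition~\ref{enough} and the reduction to finite systems that follows it, we
obtain the main result.

\begin{theorem}\label{main}
Consider any pure type system, with $\beta$- or $\beta\eta$-conversion, in which every type is
convertible to a normal term. Then every type has a normal form, and the relation $<$ is
well-founded.
\end{theorem}

\section{The Eta-long normal form}

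\subsection{Existence and uniqueness}

\begin{definition}[$\eta$-long term]
A normal well-typed term is $\eta$-long if each of its neutral subterms that is a function is
the left part of an application. This includes the subterms of the domains of abstractions.
\end{definition}

\begin{theorem}\label{long}
In a pure type system with $\beta\eta$-conversion, the following are equivalent:
\begin{itemize}
\item every type is convertible to a normal term,
\item every type is convertible to an $\eta$-long type.
\end{itemize}
When they hold, if $\Gamma\vdash t:T$ and $t$ has a normal form, exactly one $\eta$-long term of
type $T$ is convertible to $t$.
\end{theorem}

\begin{proof}
The second condition implies the first. Assume the first. Types have normal forms by
Theorem~\ref{main}, so it is enough to prove the last assertion. By
Propositions~\ref{types} and~\ref{enough}, $t$ is good. We define $t^+$ by induction on
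$\mu(t)$, taking $t$ and $T$ normal. If $T=\Pi x{:}A.B$, let $t^+=\lambda x{:}A^+.(t\,x)^+$.
Otherwise let
$$s^+=s,\qquad(\Pi x{:}A.B)^+=\Pi x{:}A^+.B^+,\qquad
(x\,t_1\dots t_n)^+=x\,t_1^+\dots t_n^+.$$
Each recursive call is made at the type given by stripping. By induction, $t^+$ is $\eta$-long
and convertible to $t$. It has type $T$, by the corresponding typing rule and conversion of
types and declarations.

For uniqueness, take two convertible $\eta$-long terms of the same type. If they are functions,
both are abstractions. Their domains are convertible normal types, so they have a common sort,
and their bodies are convertible and have a common type. Otherwise the two terms have the same
shape by Proposition~\ref{shape}, and their components again have common types. We conclude by
induction on their size.
\end{proof}

\subsection{A term with no eta-long form}

We finally show that the hypothesis on types cannot be removed. Consider the sorts
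$*:\Box:\triangle$, with the four rules of the Calculus of Constructions on $*$ and $\Box$, and
the rule $(\triangle,\Box,\Box)$. This system is functional. Identifying its three sorts gives
the system with $Type:Type$.

\begin{theorem}\label{counter}
In both systems there are a normal context and normal well-typed terms $t_0,t_1,\dots$ such
that $t_{n+1}<t_n$ for all $n$. With $\beta\eta$-conversion, no $\eta$-long term with the type
of $t_0$ is convertible to $t_0$.
\end{theorem}

\begin{proof}
We start from Hurkens's paradox \cite{Hurkens}, and move the application that keeps it running
into the type of a variable. Declare $o:*$ and $q:o\ra*$. Write $\wp A$ for $A\ra*$, and let
$$U=\Pi k{:}\Box.\,(\wp\wp k\ra k)\ra\wp\wp k,$$
$$\tau=\lambda t{:}\wp\wp U.\,\lambda k{:}\Box.\,\lambda f{:}\wp\wp k\ra k.\,
\lambda p{:}\wp k.\,t\,(\lambda x{:}U.\,p\,(f\,(x\,k\,f))),$$
$$\sigma=\lambda x{:}U.\,x\,U\,\tau,\qquad\delta=\lambda x{:}U.\,\tau\,(\sigma\,x).$$
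For $p:\wp U$ let $p'=\lambda x{:}U.\,p\,(\delta\,x)$, and let $p^{(n)}$ be the $n$-th iterate of
this operation. Let
$$I(p)=\Pi x{:}U.\,\sigma\,x\,p\ra p\,x,\qquad
E(x)=\Pi p{:}\wp U.\,\sigma\,x\,p\ra p\,(\delta\,x),$$
$$\omega=\tau\,(\lambda p{:}\wp U.\,I(p)),\qquad p_0=\lambda x{:}U.\,E(x)\ra o.$$
We have $\sigma\,(\tau\,t)\,p=_\beta t\,p'$. Hence
$\sigma\,(\delta\,x)\,p=_\beta\sigma\,x\,p'$ and $\sigma\,\omega\,p=_\beta I(p')$. So the term
$$m=\lambda p{:}\wp U.\,\lambda i{:}I(p).\,i\,\omega\,(\lambda x{:}U.\,i\,(\delta\,x))$$
has type $\Pi p{:}\wp U.\,I(p)\ra p\,\omega$. For $x:U$, $a:\sigma\,x\,p_0$ and $b:E(x)$, the
term $\lambda p{:}\wp U.\,b\,p'$ has type $E(\delta\,x)$, so
$$N(x,a,b)=b\,p_0\,a\,(\lambda p{:}\wp U.\,b\,p')$$
has type $o$. Declare two more variables,
\begin{align*}
g&:\Pi x{:}U.\,\Pi a{:}\sigma\,x\,p_0.\,\Pi b{:}E(x).\,q\,N(x,a,b)\ra o,\\
c&:\Pi x{:}U.\,\Pi a{:}\sigma\,x\,p_0.\,\Pi b{:}E(x).\,(q\,N(x,a,b)\ra o)\ra o.
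\end{align*}
The term
$\ell=\lambda x{:}U.\,\lambda a{:}\sigma\,x\,p_0.\,\lambda b{:}E(x).\,c\,x\,a\,b\,(g\,x\,a\,b)$
has type $I(p_0)$. Let
$$x_n=\delta^n\,\omega,\qquad a_n=\lambda x{:}U.\,\ell\,(\delta^{n+1}\,x),\qquad
b_n=\lambda p{:}\wp U.\,m\,p^{(n+1)}.$$
Since $\sigma\,x_n\,p=_\beta I(p^{(n+1)})$, we have $a_n:\sigma\,x_n\,p_0$ and $b_n:E(x_n)$.
Moreover
$$N(x_n,a_n,b_n)=_\beta m\,p_0^{(n+1)}\,a_n\,b_{n+1}
=_\beta a_n\,\omega\,a_{n+1}\,b_{n+1}
=_\beta\ell\,x_{n+1}\,a_{n+1}\,b_{n+1}.$$

The terms of types $U$, $\wp U$ and $*$ built above without $q$ are terms of system $F$, if we
read $*$ as a base type and products of sort $*$ as constants. So they have normal forms
\cite{Girard}. After one step in $a_n$ and one in $b_n$, all the remaining redexes lie within
such terms. The same is true of the redexes in the types of $g$ and $c$. Thus the context can be
taken normal, and $\ell\,x_n\,a_n\,b_n$ has a normal form $t_n$, of type $o$.

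The term $t_n$ is neutral with head $c$. Its last argument is the normal form of
$g\,x_n\,a_n\,b_n$, which has the normal type $q\,t_{n+1}\ra o$. Hence $t_{n+1}<t_n$.

Now let $u$ be an $\eta$-long term of type $o$ convertible to $t_n$. By
Proposition~\ref{shape}, $u$ is neutral with head $c$, and its last argument has type
$q\,t_{n+1}\ra o$. This argument must be an abstraction. Its domain is a normal type convertible
to $q\,t_{n+1}$, so it is $q\,u'$, where $u'$ is $\eta$-long, has type $o$ and is convertible to
$t_{n+1}$. As $u'$ is a strict subterm of $u$, an $\eta$-long form of $t_0$ would have an infinite
sequence of nested subterms. The whole argument is unchanged when the three sorts are
identified.
\end{proof}

\end{document}
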